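\documentclass[12pt,letterpaper]{amsart}
\usepackage{times}
\usepackage{amsmath}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Calugareanu}{C\u{a}lug\u{a}reanu}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The writhe of an inscribed polygon]
{A short proof of the error bound \\ for the writhe of an inscribed polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantarella bounded the error made in replacing the writhe of a smooth
closed curve by that of an inscribed polygon. We derive his bound from
Stokes' theorem and one Taylor expansion. The resulting estimate has a
smaller constant and no remainder term, and it needs only three
derivatives.
\end{abstract}

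\maketitle

\section{Introduction}\label{sec:intro}

The writhe of a closed space curve is a double integral which records
how the curve coils about itself. It is the difference between linking
number and twist in the \Calugareanu--White formula
\cite{Cal,pohl,white}, and for that reason it is a standard tool in
the study of supercoiled DNA \cite{fuller}.

For a polygon the integral can be evaluated exactly
\cite{AEW,banchoff,cimasoni}, so in practice a smooth curve is replaced
by an inscribed polygon. Cantarella \cite[Theorem~1]{cantarella}
estimated the resulting error. We prove his theorem in the following
form.

\begin{theorem}\label{thm:main}
Let $C(t)$ be a simple closed curve of class $\mathcal{C}^3$ with
$|C'|\geq 1$, $|C''|\leq B_2$ and $|C'''|\leq B_3$. Let $C_n(t)$ be a
polygon inscribed in $C$ whose $n$ edges span short arcs and have
length at most $x$, where $1/x>5B_2$. If the ribbon of segments
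joining $C(t)$ to $C_n(t)$ is embedded, then
\begin{equation*}
|\Wr(C)-\Wr(C_n)| < \frac{B_2B_3}{27}\, n x^3 .
\end{equation*}
\end{theorem}

The bound in \cite{cantarella} is $\alpha nx^3+nO(x^4)$ with
$\alpha<B_2(5B_2^2+B_3)$, for curves of class $\mathcal{C}^4$.
Theorem~\ref{thm:main} gives it with $\alpha=B_2B_3/27$ and no
remainder.

Here an arc is \emph{short} if its parameter interval has length at
most $\pi/B_2$. This convention is tacit in \cite{cantarella}. Lemma~11
there uses Schur's comparison theorem, which applies only to
sufficiently short arcs, to conclude that each edge spans an arc of
length at most $1.01\,x$. Since $|C'|\geq1$, such arcs are short in our
sense. The convention also holds automatically if $x$ is read as a
bound on the arcs rather than on their chords. With no convention of
this kind the statement is false, as we show in
Section~\ref{sec:examples}.

The only earlier proof we know is Cantarella's. It starts from Fuller's
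formula for a difference of writhes \cite{fuller}, which Aldinger,
Klapper and Tabor \cite{AKT} proved by way of the \Calugareanu--White
formula. It extends Fuller's formula to polygons by rounding the
corners, proving that the writhe converges, and smoothing the
homotopies involved. It then passes to arclength and estimates areas on
the sphere, using Schur's theorem, bounds on angles, and central
projection.

Two observations let us omit all of these steps. First, if chords of
parameter length less than $\epsilon$ are left out of the writhe
integral, Stokes' theorem applies directly to the straight-line
homotopy from $C$ to $C_n$, corners included. Second, if tangent
vectors are \emph{not} normalized, then the vector along each edge is
an average of $C'$. The boundary term becomes a sum of integrals of
determinants, in which the first two terms of the Taylor expansion of
$C'$ cancel exactly.

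Applying Stokes' theorem on the space of chords is a classical idea; see
Pohl \cite{pohl}, White \cite{white}, and Bott and Taubes \cite{BT}, and
also the geometric account of Dennis and Hannay \cite{DH}.
Lemma~\ref{lem:stokes} is a truncated form of the known formula for the
variation of writhe \cite{AKT}. The decomposition into edge and corner
terms in Proposition~\ref{prop:formula} is Cantarella's
\cite[Theorem~7]{cantarella}. Our contribution is the direct derivation
of that decomposition and the way it is estimated. None of these
earlier results is assumed.

Section~\ref{sec:definitions} fixes notation. The proof occupies
Sections~\ref{sec:formula} and~\ref{sec:estimate}. The examples in
Section~\ref{sec:examples} and the comments in
Section~\ref{sec:further} are not needed for it.

\section{Definitions}\label{sec:definitions}

Closed curves are parametrized with period $L$. The corners of $C_n$
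are at parameter values $t_0<t_1<\dots<t_n=t_0+L$, where
$C_n(t_i)=C(t_i)$, and indices are cyclic. On $[t_i,t_{i+1}]$ the
polygon may traverse its edge with any continuous nonvanishing
velocity. The ribbon is pinched at the corners, so we take
\emph{embedded} to mean that the segments for distinct values of $t$
modulo $L$ are disjoint. We use only the consequence that
\begin{equation}\label{eqn:simple}
(1-\lambda)\,C+\lambda\, C_n \quad\text{is simple for every }
\lambda\in[0,1].
\end{equation}

\begin{definition}
The \emph{solid angle} of a piecewise $\mathcal{C}^1$ map $u(y,z)$ from
a rectangle to $\R^3\setminus\{0\}$ is
\begin{equation*}
A(u)=\iint \frac{\det(u,u_y,u_z)}{|u|^3}\dd y\dd z .
\end{equation*}
\end{definition}

This is the integral of $u^*\omega$, where $\omega$ is the closed
$2$-form on $\R^3\setminus\{0\}$ obtained by pulling back the area form
of $S^2$ under radial projection. It is unchanged if we multiply $u$ by
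a positive function or make an orientation-preserving change of
variables, and $A(-u)=-A(u)$.

The \emph{writhe} of a simple closed curve $X$ is the Gauss integral
\begin{equation*}
\Wr(X)=\frac{1}{4\pi}\int_0^L\!\!\int_0^L
\frac{\det\bigl(X'(s),X'(t),X(s)-X(t)\bigr)}{|X(s)-X(t)|^3}\dd s\dd t .
\end{equation*}
Put $s=t+r$ and $w(t,r)=X(t+r)-X(t)$. The numerator is then
$\det(w,w_t,w_r)$. We let $\Wr_\epsilon(X)$ be the part of the integral
with $\epsilon\leq r\leq L-\epsilon$, so that
\begin{equation}\label{eqn:truncated}
4\pi\Wr_\epsilon(X)=A\bigl(w|_{[0,L]\times[\epsilon,L-\epsilon]}\bigr).
\end{equation}

For both of our curves the integrand is bounded near the diagonal, and
so $\Wr_\epsilon\to\Wr$ as $\epsilon\to0$. For $C_n$ it vanishes there,
because adjacent edges are coplanar. For $C$, and small $r$ of either
sign, we have $w_t=O(r)$, $w-rw_r=O(r^2)$ and $|w|\geq|r|/2$.

\section{A $\Delta\!\Wr$ formula from Stokes' theorem}\label{sec:formula}

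We first compare truncated writhes. Corners cause no difficulty at this
stage.

\begin{lemma}\label{lem:stokes}
Let $X_0$ and $X_1$ be piecewise $\mathcal{C}^1$ closed curves such that
$X_\lambda=(1-\lambda)X_0+\lambda X_1$ is simple for every
$\lambda\in[0,1]$. For $0<\epsilon<L/2$, define
$u(t,\lambda)=X_\lambda(t+\epsilon)-X_\lambda(t)$ on $[0,L]\times[0,1]$.
Then
\begin{equation*}
2\pi\bigl(\Wr_\epsilon(X_0)-\Wr_\epsilon(X_1)\bigr)=A(u).
\end{equation*}
\end{lemma}

\begin{proof}
The map $w(t,r,\lambda)=X_\lambda(t+r)-X_\lambda(t)$ is continuous and
nowhere zero on the box $[0,L]\times[\epsilon,L-\epsilon]\times[0,1]$.
The planes on which $t$ or $t+r$ is the parameter of a corner cut the
box into finitely many convex cells, and $w$ is $\mathcal{C}^1$ on each.
Apply Stokes' theorem to $w^*\omega$ on each cell and add. The interior
faces cancel, and the faces $t=0$ and $t=L$ cancel by periodicity. What
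remains is
\begin{equation*}
A(w|_{\lambda=1})-A(w|_{\lambda=0})
 =A(w|_{r=L-\epsilon})-A(w|_{r=\epsilon}).
\end{equation*}
By \eqref{eqn:truncated}, the left side is
$4\pi(\Wr_\epsilon(X_1)-\Wr_\epsilon(X_0))$. The right side is $-2A(u)$,
since $w(t,\epsilon,\lambda)=u(t,\lambda)$ and
$w(t,L-\epsilon,\lambda)=-u(t-\epsilon,\lambda)$.
\end{proof}

Now let $C$ be as in Theorem~\ref{thm:main}, and let $C_n$ be any
inscribed polygon. Write
\begin{equation*}
V=C',\qquad h_i=t_{i+1}-t_i,\qquad
v_i=\frac{C(t_{i+1})-C(t_i)}{h_i}
   =\frac1{h_i}\int_{t_i}^{t_{i+1}}V(\tau)\dd\tau .
\end{equation*}
Averaging the inequality $|V(\tau)-V(t)|\leq B_2|\tau-t|$ over $\tau$
gives
\begin{equation}\label{eqn:close}
|v_i-V(t)|\leq B_2h_i/2 \qquad\text{for } t\in[t_i,t_{i+1}].
\end{equation}
To each edge we attach a cone, and to each corner a flat triangle:
\begin{align*}
E_i(t,\mu)&=(1-\mu)V(t)+\mu v_i,
 && t\in[t_i,t_{i+1}],\ \mu\in[0,1],\\
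F_i(\theta,\mu)&=(1-\mu)V(t_i)+\mu\bigl((1-\theta)v_{i-1}+\theta v_i\bigr),
 && \theta,\mu\in[0,1].
\end{align*}
Put $\delta=\frac12B_2\max_i h_i$ and suppose that $\delta<1$. Since
$|V|\geq1$, inequality \eqref{eqn:close} shows that
\begin{equation}\label{eqn:denominators}
|E_i(t,\mu)|\geq(1-\delta)|V(t)|,\qquad
|F_i(\theta,\mu)|\geq(1-\delta)|V(t_i)|.
\end{equation}

\begin{proposition}\label{prop:formula}
If $\delta<1$ and \eqref{eqn:simple} holds, then
$2\pi\bigl(\Wr(C)-\Wr(C_n)\bigr)=\sum_{i=1}^n(e_i+f_i)$, where
\begin{align*}
e_i&=\int_{t_i}^{t_{i+1}}\!\!\int_0^1
 \frac{(1-\mu)\det\bigl(V(t),V'(t),v_i\bigr)}{|E_i(t,\mu)|^3}\dd\mu\dd t,\\
f_i&=\int_0^1\!\!\int_0^1
 \frac{\mu\det\bigl(V(t_i),v_i,v_{i-1}\bigr)}{|F_i(\theta,\mu)|^3}
 \dd\mu\dd\theta .
\end{align*}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stokes} with $X_0=C$, $X_1=C_n$ and
$\epsilon<\min_i h_i$. We must find the limit of $A(u)$ as
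$\epsilon\to0$.

The chord $C(t+\epsilon)-C(t)$ equals $\epsilon\,a(t)$, where $a\to V$
and $a'\to V'$ uniformly. The chord $C_n(t+\epsilon)-C_n(t)$ equals
$\rho(t)\,b(t)$, where $\rho>0$ and
\begin{equation*}
b(t)=\begin{cases}
v_i & \text{on } [t_i,\,t_{i+1}-\epsilon],\\
(1-\theta(t))\,v_{i-1}+\theta(t)\,v_i & \text{on } [t_i-\epsilon,\,t_i].
\end{cases}
\end{equation*}
Here $\theta(t)$ increases from $0$ to $1$, because the coefficient of
$v_{i-1}$ in the chord decreases to zero while that of $v_i$ increases
from zero. Thus $u$ is a positive multiple of
\begin{equation*}
U(t,\mu)=(1-\mu)\,a(t)+\mu\, b(t),\qquad\text{where}\quad
\mu=\frac{\lambda\rho}{(1-\lambda)\epsilon+\lambda\rho}.
\end{equation*}
For each $t$, $\mu$ increases from $0$ to $1$ with $\lambda$. Hence
$A(u)=A(U)$. The numerator in $A(U)$ is
\begin{equation}\label{eqn:numerator}
\det(U,U_t,U_\mu)=(1-\mu)\det(a,a',b)+\mu\det(a,b',b),
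\end{equation}
and by \eqref{eqn:denominators} the denominator stays bounded away from
zero as $\epsilon\to0$.

On $[t_i,t_{i+1}-\epsilon]$ we have $b=v_i$ and $b'=0$, so the
contribution to $A(U)$ tends to $e_i$. On $[t_i-\epsilon,t_i]$ the first
term of \eqref{eqn:numerator} is bounded and contributes $O(\epsilon)$.
The second is $\mu\,\theta'\det(a,v_i,v_{i-1})$. Take $\theta$ as the
variable of integration. Since $a\to V(t_i)$ uniformly on this interval,
the contribution tends to $f_i$.
\end{proof}

\section{Bounding the $\Delta\!\Wr$ formula}\label{sec:estimate}

The estimate is most naturally stated in terms of the steps $h_i$.

\begin{theorem}\label{thm:steps}
If $\delta<1$ and \eqref{eqn:simple} holds, then
\begin{equation*}
|\Wr(C)-\Wr(C_n)|\leq\frac{B_2B_3}{16\pi(1-\delta)^3}\sum_{i=1}^n h_i^3 .
\end{equation*}
\end{theorem}

\begin{proof}
Let $m_i$ be the midpoint of $[t_i,t_{i+1}]$, and let $t$ lie in this
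interval. Expand $V(\tau)$ about $t$ by Taylor's theorem and average
over $\tau$:
\begin{equation}\label{eqn:taylor}
v_i=V(t)+(m_i-t)V'(t)+R_i(t),\qquad
|R_i(t)|\leq\frac{B_3}{2h_i}\int_{t_i}^{t_{i+1}}(\tau-t)^2\dd\tau .
\end{equation}
So $|R_i|\leq B_3h_i^2/6$ at the two ends of the interval, and the
integral of $|R_i|$ over the interval is at most $B_3h_i^3/12$. Also,
by \eqref{eqn:denominators} and $|V|\geq1$, both $|V(t)|/|E_i|^3$ and
$|V(t_i)|/|F_i|^3$ are at most $(1-\delta)^{-3}$.

On an edge, \eqref{eqn:taylor} gives $\det(V,V',v_i)=\det(V,V',R_i)$,
which is at most $|V|\,B_2\,|R_i|$ in absolute value. Since
$\int_0^1(1-\mu)\dd\mu=\frac12$,
\begin{equation}\label{eqn:edge}
|e_i|\leq\frac{B_2B_3}{24(1-\delta)^3}\,h_i^3 .
\end{equation}

At a corner, evaluate everything at $t_i$. By \eqref{eqn:taylor},
\begin{equation*}
v_i-V=\tfrac12h_iV'+R_i,\qquad v_{i-1}-V=-\tfrac12h_{i-1}V'+R_{i-1}.
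\end{equation*}
Column operations therefore give
\begin{equation}\label{eqn:cancel}
\det(V,v_i,v_{i-1})
 =\det\Bigl(V,\;v_i-V,\;R_{i-1}+\frac{h_{i-1}}{h_i}R_i\Bigr).
\end{equation}
By \eqref{eqn:close}, the absolute value of this is at most
\begin{equation*}
|V|\cdot\frac{B_2h_i}{2}\cdot\frac{B_3h_{i-1}(h_{i-1}+h_i)}{6}
\leq |V|\,\frac{B_2B_3}{12}\,(h_{i-1}^3+h_i^3).
\end{equation*}
Since $\int_0^1\mu\dd\mu=\frac12$,
\begin{equation}\label{eqn:corner}
|f_i|\leq\frac{B_2B_3}{24(1-\delta)^3}\,(h_{i-1}^3+h_i^3).
\end{equation}
Sum \eqref{eqn:edge} and \eqref{eqn:corner} over $i$ and apply
Proposition~\ref{prop:formula}.
\end{proof}

It remains to convert steps into edge lengths.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Averaging as in \eqref{eqn:close} gives $|v_i-V(m_i)|\leq B_2h_i/4$, so
\begin{equation*}
x\geq h_i|v_i|\geq h_i\,(1-B_2h_i/4).
\end{equation*}
Thus $y=B_2h_i$ satisfies $y(1-y/4)<1/5$, and $y\leq\pi$ because the arc
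is short. The concave function $y(1-y/4)$ exceeds $1/5$ at both $1/4$
and $\pi$, so $y<1/4$. It follows that $h_i<16x/15$ and $\delta<1/8$.
Now Theorem~\ref{thm:steps} applies, and
\begin{equation*}
\frac1{16\pi}\Bigl(\frac87\cdot\frac{16}{15}\Bigr)^3
 =0.0360\ldots<\frac1{27}. \qedhere
\end{equation*}
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{A polygon with one long arc}
Let $C(t)=(\cos t,\sin t,g(t))$, where
$g(t)=\eta(\sin t+\frac12\sin2t)$. Apply Lemma~\ref{lem:stokes} with
$X_0$ the unit circle and $X_1=C$. Then $u/\epsilon$ converges in
$\mathcal{C}^1$ to $(-\sin t,\cos t,\lambda g')$, so
\begin{equation*}
\Wr(C)=-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^1
 \frac{g'\dd\lambda\dd t}{(1+\lambda^2g'^2)^{3/2}}
 =-\frac1{2\pi}\int_0^{2\pi}\frac{g'\dd t}{\sqrt{1+g'^2}}
 =\frac38\eta^3+O(\eta^5).
\end{equation*}
Fix a small $\eta$ for which this is not zero. Let $C_3$ be the
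triangle with corners at $t=-\sigma,0,\sigma$. It is planar, so its
writhe is zero.

The ribbon from $C$ to $C_3$ is embedded. Indeed, its segments project
into the three convex caps which the projected triangle cuts from the
unit disk. Within one cap they join the arc to the chord in an
order-preserving way, so they are disjoint.

As $\sigma\to0$ we have $n=3$ and $x\to0$, while $\Wr(C)-\Wr(C_3)$ is a
nonzero constant. So no bound of the form $\alpha nx^3+nO(x^4)$ can hold
if long arcs are allowed.

For a fixed curve and small $x$, the short-arc convention excludes only
such collapsing polygons. By compactness, two sufficiently close points
of $C$ bound a short arc. If an edge spans a long arc, the complementary
arc is then short and contains every corner.

\subsection*{Equal steps}
Let $C$ be as in Theorem~\ref{thm:main}, let every $h_i$ equal $h=L/n$,
and let $C_n$ be affine on each step. By \eqref{eqn:close}, $C_n-C$ has
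Lipschitz constant at most $B_2h/2$. Since $C$ is a bi-Lipschitz
embedding of the circle, \eqref{eqn:simple} holds for large $n$.
Uniform continuity of $V''$ refines \eqref{eqn:taylor} to
\begin{equation*}
R_i(t)=\frac{V''(t_i)}{2h}\int_{t_i}^{t_{i+1}}(\tau-t)^2\dd\tau+o(h^2).
\end{equation*}
Put $D=\det(V,V',V'')/|V|^3$. Substituting in the edge determinant and
in \eqref{eqn:cancel} gives $e_i=D(t_i)h^3/24+o(h^3)$ and
$f_i=D(t_i)h^3/12+o(h^3)$, uniformly in $i$. Hence
\begin{equation*}
\Wr(C)-\Wr(C_n)=\frac{h^2}{16\pi}\int_0^L D(t)\dd t+o(h^2).
\end{equation*}
For a unit-speed curve, $D$ is the torsion times the square of the
curvature. Whenever the integral is nonzero the error has order exactly
$n^{-2}$, the rate observed numerically in
\cite[Section~8]{cantarella}.

\section{Further Directions}\label{sec:further}

Each of the terms $e_i$ and $f_i$ involves at most two adjacent arcs of
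$C$, and it vanishes if those arcs lie in one plane. The constants in
\eqref{eqn:edge} and \eqref{eqn:corner} may therefore be replaced by
local ones, as in \cite[Corollary~13 and Proposition~14]{cantarella}.

Cantarella also asks for an extension to open curves. Stokes' theorem
still applies to them, but the space of chords has additional boundary
faces, made up of the chords which leave the two endpoints. We have not
estimated these terms.

\end{document}
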